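# Sharp $\ell^p\to\ell^q$ decay for the discrete Klein–Gordon equation in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sharp $\ell^\infty$ decay of the Klein–Gordon kernel on $\mathbb Z^d$ is known. For every $d\ge2$ and every positive mass, we find the exact order of all its other $\ell^q$ norms, including logarithms. We then find the optimal $\ell^p\to\ell^q$ exponent of the propagator for all $1\le p\le q\le\infty$. In dimension four we also prove the Strichartz estimates on the sharp admissible line.

## 1. Introduction

Fix $d\ge2$ and $m>0$. The propagator $U(t)=e^{-it\sqrt{m^2-\Delta}}$ on $\mathbb Z^d$ is convolution with
$$K_t(x)=(2\pi)^{-d}\int_{\mathbb T^d}e^{i(x\cdot\xi-t\omega(\xi))}d\xi,\qquad \omega^2=M-2\sum_j\cos\xi_j,\quad M=m^2+2d.$$

### Previous results

Cuenin and Ikromov [CI] proved, for $m=1$, that $\|K_t\|_\infty$ is bounded by constant multiples of $t^{-3/4}$, $t^{-7/6}$ and $t^{-3/2}\log t$ for $d=2,3,4$ respectively. The case $d=2$ is due to Borovyk and Goldberg [BG], and Schultz [Sc] had treated the wave equation for $d=2,3$.

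Bi, Cheng and Hua [BCH1, BCH2] treated the wave equation for $d=4,5$. You and Zhan [YZ] obtained its sharp rate $t^{-(2d+1)/6}$ for all $d\ge5$, and noted that their proof applies to Klein–Gordon. This settles the upper bound conjectured in [CI].

Put $\sigma_2=3/4$ and $\sigma_d=(2d+1)/6$ for $d\ge3$. For other exponents, the best bounds I know come from interpolation with $\ell^2$ conservation:
$$\|K_t\|_q\le\|U(t)\|_{q'\to q}\lesssim t^{-\sigma_d(1-2/q)}\qquad(q\ge2),\tag{1}$$
with a logarithmic loss when $d=4$. For one-dimensional chains, Mielke and Patz [MP] improved on interpolation and found a transition at $q=4$.

### New results

Let $q_2=7$, and let $q_d=4+\frac2{d-2}$ for $d\ge3$.

**Theorem 1.** For $1\le q<\infty$ and $t\ge2$,
$$\|K_t\|_q\asymp t^{-d(\frac12-\frac1q)}\times
\begin{cases}
1,&q<4,\\
(\log t)^{1/4},&q=4,\\
t^{\frac{q-4}{6q}},&4<q<q_d,\\
t^{\frac{q-4}{6q}}(\log t)^{1/q},&q=q_d,\\
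t^{\frac{(d-1)(q-4)-2}{6q}},&q>q_d,\ d\ge3,\\
t^{\frac{q-5}{4q}},&q>7,\ d=2.
\end{cases}$$

This improves the kernel bound in (1) by a power of $t$ for every $2<q<\infty$. For example, on $\mathbb Z^3$ the $\ell^4$ norm has order $t^{-3/4}(\log t)^{1/4}$, whereas (1) gives $t^{-7/12}$. The proof also recovers the known $\ell^\infty$ upper bounds for every mass, without the numerical step in [CI].

**Theorem 2.** Let $1\le p\le q\le\infty$, $\alpha=\min(1/p',1/q)$ and $\beta=\max(1/p',1/q)$. Put
$$\gamma=\max\Big\{0,\ \frac{1-4\beta}6,\ \frac{(d-1)(1-4\beta)}6+\frac{d\alpha-\beta}3\Big\}\qquad(d\ge3),$$
$$\gamma=\max\Big\{0,\ \frac{1-4\beta}6,\ \frac{2-9\beta+5\alpha}{12},\ \frac{1-5\beta+3\alpha}4\Big\}\qquad(d=2).$$
Then for every $\varepsilon>0$ and $t\ge2$,
$$t^{-d(\frac12-\beta)+\gamma}\lesssim\|U(t)\|_{\ell^p\to\ell^q}\lesssim_\varepsilon t^{-d(\frac12-\beta)+\gamma+\varepsilon}.$$

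Whenever $p<2<q$ and $q\ne p'$, this is a power better than what (1) and the nesting of the $\ell^p$ spaces give. Theorem 2 determines the exponent, but I do not determine possible logarithmic factors in it.

Both theorems remain true if a smooth nonvanishing periodic amplitude, such as $1/\omega$, is inserted. Such multipliers are invertible on every $\ell^p$.

**Theorem 3.** Let $d=4$. Then (1) holds without a logarithm for $2\le q<\infty$. Moreover, solutions of $u_{tt}-\Delta u+m^2u=F$ satisfy
$$\|u\|_{L^p_t\ell^q_x}\lesssim\|u(0)\|_2+\|u_t(0)\|_2+\|F\|_{L_t^{\tilde p'}\ell_x^{\tilde q'}}$$
whenever $p,q\ge2$ and $\frac1p\le\frac32(\frac12-\frac1q)$, and likewise for $(\tilde p,\tilde q)$.

In [CI, Theorem 2] the last inequality is required to be strict.

### Method and standard tools

We separate variables with one auxiliary integration, as in [YZ]. There the auxiliary integral is estimated in absolute value. Here we exploit its oscillation, through an $L^q$ version of a derivative test of Arkhipov, Chubarikov and Karatsuba [ACK]. Theorem 2 also uses a decomposition by the size of the Hessian determinant, in the spirit of Sogge and Stein [SS], and a restriction estimate near its zero set.

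We use four standard facts.

* **Van der Corput** [St, Ch. VIII]. If $|\phi^{(k)}|\ge\lambda$ on an interval, with $\phi'$ monotone when $k=1$, then $|\int e^{i\phi}A|\le C_k\lambda^{-1/k}(\sup|A|+\operatorname{Var}A)$.
* **Stationary phase** [H, Theorems 7.7.1 and 7.7.5]. For a uniformly nondegenerate phase in $n$ variables, the $k$-th term is $\lambda^{-n/2-k}$ times a differential operator of order $2k$ applied to the amplitude $a$ at the critical point. The remainder after $N$ terms is $O(\lambda^{-N}\|a\|_{C^{2N}})$.
* **Sampling** (Plancherel–Pólya). If $u$ has spectrum in a fixed compact set, then $\|u\|_{\ell^q(\mathbb Z^d)}\lesssim\|u\|_{L^q(\mathbb R^d)}$. The two norms are comparable if the spectrum lies in a ball of radius $1$.
* **Uniform finiteness** [BCR]. The members of a semialgebraic family of subsets of $\mathbb R$ are unions of boundedly many intervals.

We may assume that $t$ is large. Constants may depend on $d$, $m$ and the exponents. Throughout,
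$$r=q/2-1.$$

## 2. Frequency boxes and sublevel sets

Write $c_j=\cos\xi_j$, $s_j=\sin\xi_j$ and $T_j=\tan^2\xi_j$. Let $g=\cos+\sec$, so that $g'=s^3/c^2$ and $g''=s^2(2+c^2)/c^3$. Define
$$G=M-\sum_jg(\xi_j),\qquad S_k=\sum_jc_jT_j^k.$$
Direct computation gives
$$\nabla^2\omega=\omega^{-1}\big(\operatorname{diag}(c_j)-\omega^{-2}ss^{\mathsf T}\big),\qquad \det\nabla^2\omega=\omega^{-d-2}G\prod_jc_j.\tag{2}$$

Fix a smooth even $\psi$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Put $\varphi(x)=\psi(x)-\psi(2x)$. Let $Y_*$ be the power of $2$ in $[t^{1/3},2t^{1/3})$. Then
$$1=\psi(Y_*\cos\theta)+\sum_{Y\text{ dyadic},\ 1\le Y<Y_*}\varphi(Y\cos\theta).$$
Split the terms over the components of $\{Y_*|\cos\theta|\le2\}$ and $\{\frac12\le Y|\cos\theta|\le2\}$. Regard these arcs as intervals in $[-\pi,2\pi]$.

Taking products gives a partition of unity $\{\chi_B\}$ indexed by $O(\log^dt)$ boxes $B$. The $j$-th side of $B$ has scale $Y_j$ and length $\asymp1/Y_j$. For each box, label the coordinates so that $Y_1\ge\dots\ge Y_d$, and put
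$$Y=Y_1,\qquad Z=Y_3\ \ (Z=1\text{ if }d=2),\qquad \Pi=\prod_jY_j,$$
$$\Lambda=tZ/Y^4,\qquad \tau=Z(\Lambda^{-1}+\Lambda^{-1/3})=Y^4/t+t^{-1/3}(Y^2Z)^{2/3}.$$
Note that $\tau\lesssim Y$. Call $B$ *regular* if $Y<Y_*$. On a regular box define
$$D(\xi)=Y^4/t+|G|+t^{-1/3}|S_2|^{2/3},\qquad\text{so that}\quad 1/t\le D\lesssim Y.$$

On a regular box the signs of the $c_j$ are constant. Put $\zeta_j=g(\xi_j)-2\operatorname{sgn}c_j$. Then $\zeta_j$ has the sign of $c_j$, $|\zeta_j|=(1-|c_j|)^2/|c_j|$, and $1+|\zeta_j|\asymp Y_j$. Moreover,
$$G=M'-\sum_j\zeta_j,\qquad S_2=\sum_jQ(\zeta_j).$$
Here $M'\in[m^2,m^2+4d]$ is constant, and $Q$ is odd with $Q'(\zeta_j)=1+3c_j^{-2}\asymp(1+|\zeta_j|)^2$.

When studying subsets of $B$, we split into $d!$ parts and relabel so that $|\zeta_1|\ge\dots\ge|\zeta_d|$. This changes each $Y_j$ by a bounded factor. The formula for $G$ gives
$$|G|\le Z\quad\Longrightarrow\quad Y_2\asymp Y.\tag{3}$$

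Fix a small constant $\epsilon_0>0$. A point has *type I* if $d=2$ or $|\zeta_3|\le\epsilon_0$, and *type II* otherwise. At a type I point $Z\lesssim1$. If in addition $|G|\le\epsilon_0Z$, then
$$m^2/2\le\zeta_1+\zeta_2\lesssim1,\qquad S_2=\int_{-\zeta_2}^{\zeta_1}Q'+O(\epsilon_0)\gtrsim Y^2.\tag{4}$$

**Lemma 4.** Let $B$ be regular, $\rho>0$ and $0<\mu\le1$.

(a) $|B\cap\{|G|\le\rho\}|\lesssim\dfrac{\rho}{Y\Pi}$.

(b) $|B\cap\{|G|\le\rho,\ D\le\mu\tau\}|\lesssim\dfrac{\rho}{Y\Pi}\,\mu^{3/2}\log(2/\mu)$.

(c) If $d=2$, or if $d=3$ and $Z$ exceeds a constant $Z_0$, then $D\gtrsim\tau$ on $B$.

*Proof.* (a) We may assume that $\rho/Y$ is small. Then $|\zeta_1|\ge m^2/(2d)$ on the set, since otherwise $Y\lesssim1$ and $G\ge m^2/2$. Hence $|\partial_1G|\asymp Y^2$. Now integrate first in $\xi_1$, noting that $g$ has at most two intervals of monotonicity on each arc.

(b) By (a), we may assume that $\mu$ is small. Since $D\ge Z/\Lambda$, the inequality $D\le\mu\tau$ forces $\Lambda>1$. Therefore
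$$|G|\le2\mu Z,\qquad |S_2|\le(2\mu)^{3/2}Y^2Z.\tag{5}$$
By (4), the point has type II. By (3), the map $(\xi_1,\xi_2,\xi_3)\mapsto(\zeta_1,\zeta_2,\zeta_3)$ has Jacobian $\asymp Y^4Z^2$ there. It is at most eight-to-one.

Fix $\xi_4,\dots,\xi_d$ and the value of $G$. This fixes $\zeta_1+\zeta_2+\zeta_3$. For dyadic $\nu\lesssim1$, consider the region
$$\nu Y\le|\zeta_1|-|\zeta_3|\le2\nu Y.$$
There $\zeta_1+\zeta_2+\zeta_3=k|\zeta_2|+O(\nu Y)$, where $k=\sum_{j\le3}\operatorname{sgn}c_j$. Since $k$ is odd, it is nonzero. So $\zeta_2$ lies in an interval of length $O(\nu Y)$.

For fixed $\zeta_2$, the variable $\zeta_3$ ranges over an interval of length $O(Z)$, on which
$$|dS_2/d\zeta_3|=3(c_1^{-2}-c_3^{-2})\ge3|c_1|^{-1}(|\zeta_1|-|\zeta_3|)\gtrsim\nu Y^2.$$
The pairs $(\zeta_2,\zeta_3)$ satisfying (5) therefore have area
$$\lesssim\sum_\nu\nu YZ\min(1,\mu^{3/2}/\nu)\lesssim YZ\mu^{3/2}\log(2/\mu).$$
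Multiplying by $\rho Y^{-4}Z^{-2}\prod_{j\ge4}Y_j^{-1}$ proves (b).

(c) We exclude (5) for small $\mu$. For $d=2$, use (4). For $d=3$, put $y_j=1/c_j$. Since $\sum y_j=O(1+|G|)$,
$$S_2=\sum_j(y_j^3-2y_j+c_j)=3y_1y_2y_3+O\big(Y^2(1+|G|)\big).$$
By (3), $|y_1y_2y_3|\asymp Y^2Z$. This contradicts (5) when $Z$ is large and $\mu$ is small. ∎

## 3. The main kernel estimate

For a smooth $a$ supported in a fixed compact set, let
$$F_a(v)=t^{d/2}\int_{\mathbb R^d}e^{it(v\cdot\xi-\omega(\xi))}a(\xi)\,d\xi,\qquad F_B=F_{\chi_B}.$$
Let $U_a$ be the operator on $\mathbb Z^d$ whose multiplier is the periodization of $e^{-it\omega}a$. By sampling and Plancherel,
$$\|U_a\|_{1\to q}\lesssim t^{-d(\frac12-\frac1q)}\|F_a\|_{L^q},\qquad\|F_a\|_2\asymp\|a\|_2.\tag{6}$$

On a regular box put
$$H_0=Y^2+|tG|^{1/2}+\sum_{k=2}^4|tS_k|^{1/(k+1)}\gtrsim(tD)^{1/2}.$$
We consider two kinds of amplitude, each with a set $E$ and an error size $\mathcal R$.

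**(A)** $a=\chi_B$, $E=B$ and $\mathcal R=(\Pi/Y)^{1/2}$.

**(B)** For a fixed $\varepsilon>0$, suppose that $\Lambda\ge t^{2\varepsilon}$ and $\rho_0:=t^\varepsilon Z\Lambda^{-1/2}\le\rho\lesssim Y$. Take $a=\chi_B\,\vartheta(G/\rho)$ with $\vartheta\in\{\psi,\varphi\}$. The set $E$ is $B\cap\{|G|\le2\rho\}$ or $B\cap\{\rho/2\le|G|\le2\rho\}$ respectively. Here $\mathcal R=t^{-N}$, with $N$ arbitrary.

**Proposition 5.** Every box satisfies
$$\|F_B\|_\infty\lesssim t^{1/2}\Pi^{1/2}Y^{-2}.\tag{7}$$
For regular boxes, in both cases (A) and (B), and for $2<q<\infty$,
$$\|F_a\|_\infty\lesssim\sup_E\frac{(t\Pi)^{1/2}}{H_0}+\mathcal R\lesssim\sup_E\Big(\frac\Pi D\Big)^{1/2}+\mathcal R,\tag{8}$$
$$\|F_a\|_q^q\lesssim\int_E\Big(\frac\Pi D\Big)^rd\xi+\frac{\mathcal R^{2r}}\Pi.\tag{9}$$

*Proof.* **Step 1: separation of variables.** For $u>0$ and $\operatorname{Re}z>0$,
$$e^{-z\sqrt u}=\frac{\sqrt z}{2\sqrt\pi}\int_0^\infty e^{-z(\sigma u+1/(4\sigma))}\sigma^{-3/2}d\sigma.$$
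Insert a cutoff equal to $1$ near all the critical points $1/(2\sqrt u)$ with $u\in[m^2,m^2+4d]$. Integrate by parts in the remaining integral and let $z\to it$. We obtain a fixed smooth $b$, supported in a compact interval $I\subset(0,\infty)$, such that
$$F_a(v)=t^{1/2}\int_Ie^{-it/(4\sigma)}\Big[t^{d/2}\int e^{it(v\cdot\xi-\sigma\omega^2)}a\,d\xi\Big]b(\sigma)\,d\sigma+O(t^{-N}).\tag{10}$$

In a regular box the inner phase has at most one critical point $\Xi(\sigma,v)$, given by $v_j=2\sigma\sin\Xi_j$. Put
$$\phi=v\cdot\Xi-\sigma\omega(\Xi)^2-\frac1{4\sigma},\qquad J(v)=\{\sigma\in I:\Xi(\sigma,v)\in E\}.$$
Since $\cos\Xi_j=\pm(1-v_j^2/4\sigma^2)^{1/2}$, the functions $\partial_\sigma\Xi$, $G(\Xi)$ and $\partial_\sigma^k\phi$ for $k\ge1$ are semialgebraic. Hence all the sets of $\sigma$ used below have $O(1)$ components. Also, $\phi'$, $G(\Xi)$ and all linear combinations of the $\Xi_j$ have $O(1)$ intervals of monotonicity.

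In Steps 2 and 3 we prove that
$$F_a=F^0+O(\mathcal R),\qquad F^0(v)=t^{1/2}\int_{J(v)}e^{it\phi}A\,d\sigma,\tag{11}$$
where $\sup|A|+\operatorname{Var}_\sigma A\lesssim\Pi^{1/2}$ on each component of $J(v)$.

**Step 2: the amplitude $\chi_B$.** Apart from the factor $e^{-it\sigma M}$, the bracket in (10) is the product of the integrals
$$k_j=t^{1/2}\int e^{it(v_j\theta+2\sigma\cos\theta)}\chi_j(\theta)\,d\theta.$$
Write $\theta=\theta_j+w/Y_j$, where $\theta_j$ is the midpoint of the arc. Up to a constant, the phase becomes $\lambda_j(l_jw+\sigma f_j(w))$, where
$$\lambda_j=t/Y_j^3\gtrsim1,\qquad l_j=Y_j^2(v_j-2\sigma\sin\theta_j).$$
The functions $f_j$ are uniformly bounded in $C^\infty$. If $Y_j<Y_*$, then $|f_j''|\asymp1$ on a slightly larger interval. Stationary phase for bounded $l_j$, and integration by parts otherwise, give
$$k_j=C_j\frac{\chi_j(\Xi_j)\,e^{it(v_j\Xi_j+2\sigma\cos\Xi_j)}}{|\sigma\cos\Xi_j|^{1/2}}+O\big(Y_j^{1/2}\lambda_j^{-1}\langle l_j\rangle^{-2}\big).$$
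The main term vanishes unless $l_j=O(1)$. If $Y_j=Y_*$, then $\lambda_j\asymp1$ and the same formula holds with no main term.

Thus $|k_j|\lesssim Y_j^{1/2}\langle l_j\rangle^{-2}$ in all cases. Since $|\sin\theta_1|\asymp1$ when $Y\ge4$,
$$\int_I\langle l_1\rangle^{-2}d\sigma\lesssim Y^{-2}.$$
This proves (7), and shows that $|J(v)|\lesssim Y^{-2}$.

For a regular box, the errors contribute $O(t^{1/2}\Pi^{1/2}Y^{-2}\lambda_1^{-1})$ to (10), which is $O((\Pi/Y)^{1/2})$. Each $\Xi_j$ is monotone in $\sigma$, which gives the variation bound. So (11) holds in case (A).

**Step 3: case (B).** Put $W=\max(Z,\rho)$, so that $1\le W/\rho\le t^{-\varepsilon}\Lambda^{1/2}$. We choose affine coordinates $w$ with the following properties, uniformly on a rectangle containing a fixed neighbourhood of $E$:

* $\chi_B$ and $G/W$ are bounded in $C^\infty$;
* the inner phase is a sum over blocks of variables, each term being an affine function plus $\lambda\sigma f$, where $\Lambda\le\lambda\le t$, $f$ is bounded in $C^\infty$, and $\nabla f$ is bi-Lipschitz.

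Fix a small $\epsilon_1>0$. If $W\ge\epsilon_1Y$, the coordinates of Step 2 have these properties.

Suppose that $W<\epsilon_1Y$ and $E\neq\emptyset$. On $E$ we have $|c_1^{-1}+c_2^{-1}|\lesssim W$. Hence $Y_2\asymp Y$ is large and $|c_1+c_2|\lesssim W/Y^2$. After reflections, the first two arcs are near $\pi/2$. Set
$$\xi_1=\tfrac\pi2-u-z,\qquad\xi_2=\tfrac\pi2-u+z,\qquad u=WY^{-2}w_1,\qquad z=Y^{-1}w_2,$$
and keep the other coordinates of Step 2. On $E$ we have $|w_1|\lesssim1$ and $|w_2|\asymp1$, and $w_2$ has fixed sign. The identity
$$g(\xi_1)+g(\xi_2)=2\sin u\cos z\Big(1+\frac1{\sin^2u-\sin^2z}\Big)$$
shows that $G/W$ is bounded in $C^\infty$. The same is clear for $\chi_B$.

Since $c_1+c_2=2\sin u\cos z$, the block $(w_1,w_2)$ has $\lambda=tW/Y^4$ and
$$f=4Y^4W^{-1}(\sin u\cos z-u)=-2w_1w_2^2+O_{C^\infty}(\epsilon_1^2).$$
The gradient of $w_1w_2^2$ is a diffeomorphism on each half-plane $\pm w_2>0$. So $\nabla f$ is bi-Lipschitz on the rectangle when $\epsilon_1$ is small.

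In either coordinate system, derivatives of $a$ of order $k$ are $O((W/\rho)^k)$. Apply stationary phase block by block. Each successive term gains $(W/\rho)^2/\lambda\le t^{-2\varepsilon}$, so finitely many terms leave an error $O(t^{-N})$. If there is no critical point near the support, integration by parts gives the same error.

A one-dimensional block has prefactor $t^{1/2}Y_j^{-1}\lambda_j^{-1/2}=Y_j^{1/2}$. The two-dimensional block has prefactor $\asymp tWY^{-3}\lambda^{-1}=Y$. Hence $A$ is a finite sum
$$A=\Pi^{1/2}\sum_k\vartheta^{(k)}\big(G(\Xi)/\rho\big)\,b_k\big(\sigma,w(\Xi)\big),$$
with each $b_k$ bounded in $C^1$. The piecewise monotonicity from Step 1 gives the variation bound. This proves (11).

**Step 4: derivatives of the phase.** We have $\phi'=h:=\frac1{4\sigma^2}-\omega(\Xi)^2$. From $\sigma\partial_\sigma\Xi_j=-\tan\Xi_j$ we get, along $\xi=\Xi$,
$$\sigma h'=-2(h+G),\qquad\sigma G'=S_2,\qquad\sigma S_k'=-2kS_k-(2k-1)S_{k+1}.$$
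So $(\phi',\dots,\phi^{(5)})$ and $(h,G,S_2,S_3,S_4)$ are related by a bounded triangular matrix with bounded inverse. Put
$$H=Y^2+\sum_{k=1}^5|t\phi^{(k)}|^{1/k}.$$
Since $H\ge1$, it follows that $H\gtrsim t|h|+H_0(\Xi)$.

**Step 5: conclusion.** Let $\kappa>0$. The set $J(v)\cap\{H\ge\kappa\}$ splits into $O(1)$ intervals, on each of which $\phi'$ is monotone and one fixed term of $H$ is at least $\kappa/6$. Use van der Corput's lemma, or $|J(v)|\lesssim Y^{-2}$ if that term is $Y^2$. This set contributes $O((t\Pi)^{1/2}/\kappa)$ to $F^0(v)$. Taking $\kappa=\inf H$ proves (8).

The rest of $J(v)$ has measure at most $\kappa^{q-1}\int_{J(v)}H^{1-q}d\sigma$. Optimizing in $\kappa$ gives
$$|F^0(v)|^q\lesssim(t\Pi)^{q/2}\int_{J(v)}H^{1-q}d\sigma.$$
Integrate in $v$. For fixed $\sigma$, substitute $v_j=2\sigma\sin\xi_j$, so that $dv\asymp\Pi^{-1}d\xi$. This gives
$$\|F^0\|_q^q\lesssim t^{q/2}\Pi^r\int_E\int_I\Big(t\Big|\frac1{4\sigma^2}-\omega(\xi)^2\Big|+(tD)^{1/2}\Big)^{1-q}d\sigma\,d\xi.$$
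The inner integral is $O(t^{-1}(tD)^{-r})$, so $\|F^0\|_q^q\lesssim\int_E(\Pi/D)^r$.

Where $|F_a|\ge C\mathcal R$ we have $|F_a|\le2|F^0|$. The remaining set contributes $O(\mathcal R^{q-2}\|F_a\|_2^2)=O(\mathcal R^{2r}/\Pi)$. This proves (9). ∎

## 4. Upper bounds in Theorem 1

### The supremum norm

We show that
$$\sum_B\|F_B\|_\infty\lesssim\begin{cases}t^{1/4},&d=2,\\ t^{1/2}\log t,&d=4,\\ t^{(d-1)/6},&\text{otherwise.}\end{cases}\tag{12}$$
For $d\ge4$, (7) shows that the boxes with a given $Y$ contribute $O(t^{1/2}Y^{d/2-2})$, which suffices.

For $d=2,3$, the nonregular boxes and the errors $\mathcal R$ contribute $\lesssim\sum_B(\Pi/Y)^{1/2}\lesssim t^{(d-1)/6}$. Where Lemma 4(c) applies, the square of the main term in (8) is at most a constant times
$$\frac\Pi\tau=\frac{Y_2}Y\cdot\frac{(tZ)^{1/2}}{\Lambda^{-1/2}+\Lambda^{1/6}}.$$
Summing the square roots over $Y_2$ and $Y$ gives $O((tZ)^{1/4})$. This is $O(t^{1/4})$ for $d=2$, and it sums over $Z$ to $O(t^{1/3})$ for $d=3$.

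It remains to treat $d=3$ and $Z\le Z_0$. We claim that
$$|G|+|S_2|+Y^{-2}|S_3|+Y^{-4}|S_4|\gtrsim1.\tag{13}$$
By (3) and (4), we may assume that the point has type II and that $Y_2\asymp Y$. For large $Y$, use the identity
$$S_4-(T_1+T_2)S_3+T_1T_2S_2=c_3T_3^2(T_3-T_1)(T_3-T_2),$$
whose right side has size $\asymp Y^4$.

For bounded $Y$, compactness reduces (13) to excluding $S_2=S_3=S_4=0$. All $T_j$ are positive, so Vandermonde's determinant would give $\sum_{j:T_j=T}c_j=0$ for every value $T$. Since $T_j$ determines $|c_j|$, each value would occur an even number of times. This is impossible with three indices. (A similar Vandermonde argument appears in [Ch].)

By (13), $H_0\gtrsim Y^2(1+t/Y^6)^{1/5}$. These boxes therefore contribute
$$\lesssim\sum_Yt^{1/2}Y^{-1}(1+t/Y^6)^{-1/5}\lesssim t^{1/3}.$$
This proves (12).

Let $F_Y$ be the sum of the $F_B$ over all boxes with largest scale $Y$. We have also shown that
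$$\|F_Y\|_\infty\lesssim t^{(d-1)/6}\qquad(d\ge3).\tag{14}$$

### Finite exponents

For $q\le2$, use Hölder's inequality, $\|K_t\|_2=1$, and the bound $K_t(x)=O(|x|^{-N})$ for $|x|\ge Ct$.

Let $q>2$. Lemma 4 gives
$$|B\cap\{D\le\rho\}|\lesssim\frac\rho{Y\Pi},\qquad|B\cap\{D\le\mu\tau\}|\lesssim\frac\tau{Y\Pi}\mu^{5/2}\log(2/\mu).$$
Summing over dyadic values of $D$ in (9), we obtain
$$\|F_B\|_q^q\lesssim\frac1Y\times\begin{cases}1,&2<q<4,\\ \log t,&q=4,\\ (\Pi/\tau)^{r-1},&4<q<7.\end{cases}\tag{15}$$
For $d=2$, the last bound holds for all $q>4$, by Lemma 4(c). The error in (9) is $Y^{-1}(\Pi/Y)^{r-1}$, which is covered because $\tau\lesssim Y$. For nonregular boxes, (6) and (7) bound $\|F_B\|_q^q$ by this same quantity. So (15) holds for every box.

There are $O(\log^{d-1}2Y)$ boxes with a given $Y$. The triangle inequality and (6) thus settle $q\le4$.

For $q>4$, put $V_Y=t^{1/6}Y^{1/(q_d-4)}$. From $\tau\ge t^{-1/3}(Y^2Z)^{2/3}$ we get $\Pi/\tau\le V_Y^2\prod_j(Y_j/Y)^{1/3}$. Summing over $Y_2,\dots,Y_d$ gives, in the range of (15),
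$$\|F_Y\|_q^q\lesssim Y^{-1}V_Y^{q-4}=t^{(q_d-4)/6}V_Y^{q-q_d}.\tag{16}$$

**The case $4<q<q_d$.** The bounds (16) decrease geometrically in $Y$. Hence $\|\sum_Y F_Y\|_q^q\lesssim t^{(q-4)/6}$.

**The case $q=q_d$.** Let $F_{Y,k}$ be the restriction of $F_Y$ to the set $\{2^kV_Y\le|F_Y|<2^{k+1}V_Y\}$. Applying (16) with an exponent on each side of $q_d$ gives
$$\|F_{Y,k}\|_q^q\lesssim2^{-\eta|k|}t^{(q-4)/6}$$
for some $\eta>0$. Since $V_Y$ is a geometric sequence, $|\sum_YF_{Y,k}|^q\lesssim\sum_Y|F_{Y,k}|^q$ pointwise. There are $O(\log t)$ values of $Y$. Summing the norms over $k$ gives $\|\sum_Y F_Y\|_q^q\lesssim t^{(q-4)/6}\log t$.

**The case $q>q_d$, $d\ge3$.** For $q<7$, (16) gives
$$\|F_Y\|_q\lesssim t^{\frac{(d-1)(q-4)-2}{6q}}(Y/Y_*)^{\eta}$$
with $\eta=\eta(q)>0$. Hölder's inequality and (14) extend this to all finite $q>q_d$. Now sum over $Y$.

**The case $q>7$, $d=2$.** By (15),
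$$\|F_Y\|_q^q\lesssim Y^{-1}\min(t^{1/3}Y^{2/3},\,t/Y^2)^{r-1}.$$
This decreases geometrically on both sides of $Y=t^{1/4}$, where it equals $t^{(q-5)/4}$. ∎

## 5. Upper bounds in Theorem 2

For $d\ge3$ put $n=d$. For $d=2$, fix a large constant $Y_0$, and put $n=3$ if $Y\ge Y_0$ and $n=5$ if $Y<Y_0$. In all cases
$$n\ge3,\qquad\Pi\le Y^{n-1}Z.\tag{17}$$

**Lemma 6.** If $B$ is regular and $\rho\ge1/t$, then
$$\int_{B\cap\{|G|\le\rho\}}|\hat f|^2\,d\xi\lesssim\frac{\rho\log t}\Pi\,\|f\|_{(2n)'}^2.$$

*Proof.* By the Hölder and Hausdorff–Young inequalities,
$$\int_E|\hat f|^2\lesssim|E|^{1-1/n}\|f\|^2_{(2n)'}.\tag{18}$$
Together with Lemma 4(a) and (17), this settles $\rho\ge\epsilon_0Z$. Assume that $\rho<\epsilon_0Z$.

Write $f^{\xi''}$ for the partial Fourier transform of $f$ in a group of variables $\xi''$. For $1\le p\le2$, the Minkowski and Hausdorff–Young inequalities give
$$\big\|\,\|f^{\xi''}\|_{\ell^p}\big\|_{L^{p'}(d\xi'')}\lesssim\|f\|_p.\tag{19}$$

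*Type II points.* Suppose that $|\zeta_j|>\epsilon_0$ exactly for $j\le k$, where $3\le k\le d=n$. Then $\Pi\asymp\prod_{j\le k}Y_j$. Freeze $\xi''=(\xi_{k+1},\dots,\xi_d)$.

Let $I_j$ be the part of the $j$-th arc where $|\zeta_j|>\epsilon_0$. It consists of at most two intervals, on which $|g''|\asymp Y_j^3$. By van der Corput's lemma, the kernel of the multiplier $e^{iug}1_{I_j}$ is
$$\lesssim Y_j^{-1}\min\big(1,(|u|Y_j)^{-1/2}\big)\le Y_j^{-1}\min\big(1,(|u|Y_j)^{-1/(k-1)}\big).$$
Interpolating with the $\ell^2$ bound, the product of these $k$ multipliers has $\ell^{(2k)'}\to\ell^{2k}$ norm $\lesssim\Pi^{-1}\min(\Pi^{1/k},|u|^{-1})$.

Majorize $1_{\{|G|\le\rho\}}$ by $\Theta(G/\rho)$, where $\Theta\ge0$ is Schwartz and $\hat\Theta$ has compact support. Fourier inversion of $\Theta$ bounds the integral over $\xi_1,\dots,\xi_k$ by
$$\frac{C\rho}\Pi\int_{|u|\lesssim1/\rho}\min(\Pi^{1/k},|u|^{-1})\,du\;\|f^{\xi''}\|^2_{(2k)'}\lesssim\frac{\rho\log t}\Pi\|f^{\xi''}\|^2_{(2n)'}.$$
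Now integrate in $\xi''$ using (19).

*Type I points.* By (3) and (4), we have $\Pi\asymp Y^2$, $|g'(\xi_1)|\asymp Y^2$ and $0<c_1\le|c_2|$. The part where $|s_2|\le t^{-3}$ is handled by (18). Split the rest into $O(\log t)$ parts on which $|s_2|\asymp\eta$.

Fix $\xi''=(\xi_3,\dots,\xi_d)$ and the value of $G$. We obtain $O(1)$ graphs $\xi_1=\Gamma(\xi_2)$ over intervals. Implicit differentiation gives
$$\Gamma''=-\frac{g'(\xi_2)^2}{g'(\xi_1)}\big(\mathcal N(c_1)+\mathcal N(c_2)\big),\qquad\mathcal N(c)=\frac{c(2+c^2)}{(1-c^2)^2}.$$

We claim that $|\mathcal N(c_1)+\mathcal N(c_2)|\gtrsim Y^{-2}s_2^{-4}$. This is clear if $c_2>0$. If $c_2<0$, then $m^2/2\le\zeta_1-|\zeta_2|\le(|c_2|-c_1)/c_1^2$. Since $\mathcal N(c)/c$ increases with $|c|$,
$$\mathcal N(|c_2|)-\mathcal N(c_1)\ge2(|c_2|-c_1)s_2^{-4}\gtrsim Y^{-2}s_2^{-4}.$$
This proves the claim, and hence $|\Gamma''|\gtrsim\eta^2$.

The planar Stein–Tomas estimate now gives
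$$\int|\hat f(\Gamma(\xi_2),\xi_2,\xi'')|^2d\xi_2\lesssim\eta^{-2/3}\|f^{\xi''}\|_{6/5}^2.\tag{20}$$
To check the constant, note that van der Corput's lemma bounds the $TT^*$ kernel by $C(\eta^2|x_1|)^{-1/2}$. Interpolation with Plancherel and fractional integration in $x_1$ give (20) on $\mathbb R^2$. Sampling, applied to the dual estimate, transfers it to $\mathbb Z^2$.

Integration over the values of $G$ contributes a factor $\rho/Y^2\asymp\rho/\Pi$. The factor $\eta^{-2/3}$ is removed as follows.

* If $d\ge3$, then $|s_3|\lesssim\eta$, so $\xi''$ ranges over a set of measure $O(\eta)$. Hölder's inequality and (19) gain $\eta^{2/3}$.
* If $d=2$ and $Y\ge Y_0$, then $\eta\asymp1$ by (3).
* If $d=2$ and $Y<Y_0$, interpolate (20) with the trivial bound $C\eta\|f\|_1^2$. This gives $C\|f\|_{10/9}^2$. ∎

**Proposition 7.** For every box and every $\varepsilon>0$,
$$\|U_{\chi_B}\|_{(4n)'\to4}\lesssim t^{-d/4+\varepsilon}.$$

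*Proof.* Let $r=n/(n-1)\le3/2$ and $q=2r+2$. By (17),
$$Y^{-1}(\Pi/Z)^{r-1}\le1.\tag{21}$$
Suppose that a bounded amplitude $a$ satisfies $\|F_a\|_q\lesssim t^\varepsilon$. Interpolate (6) with the $\ell^2\to\ell^2$ bound, giving the latter weight $1/(2n)$. The result is exactly $\|U_a\|_{(4n)'\to4}\lesssim t^{-d/4+\varepsilon}$.

If $\Lambda<t^{2\varepsilon}$, then $\tau\ge t^{-\varepsilon}Z$. By (15) and (21), the preceding observation applies to $a=\chi_B$.

Otherwise $B$ is regular, and we write
$$\chi_B=\chi_B\psi(G/\rho_0)+\sum_{\rho=2\rho_0,\,4\rho_0,\dots}\chi_B\varphi(G/\rho).$$
Only $O(\log t)$ terms are nonzero, and they have $\rho\lesssim Y$.

Let $a$ be the first term. By (9), Lemma 4(a,b) and $D\ge1/t$,
$$\|F_a\|_q^q\lesssim1+\frac{\rho_0}{Y\Pi}\Big(\frac\Pi\tau\Big)^r\log^2t\le1+t^\varepsilon\Lambda^{\frac r3-\frac12}\,\frac{(\Pi/Z)^{r-1}}Y\log^2t\lesssim t^\varepsilon\log^2t.$$
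So the observation applies again.

For $a=\chi_B\varphi(G/\rho)$, estimate (8) and Lemma 6 give
$$\|U_a\|_{1\to\infty}\lesssim t^{-d/2}(\Pi/\rho)^{1/2},\qquad\|U_a\|_{(2n)'\to2}\lesssim(\rho\log t/\Pi)^{1/2}.$$
Interpolation at the midpoint gives $\|U_a\|_{(4n)'\to4}\lesssim t^{-d/4}(\log t)^{1/4}$. Sum over $\rho$. ∎

We now prove the upper bound in Theorem 2. By duality we may take $(\alpha,\beta)=(1/p',1/q)$. Consider the points
$$O=(0,0),\quad A=(0,\tfrac1{q_d}),\quad A'=(0,\tfrac14),\quad A''=(0,1),\quad C=(\tfrac12,\tfrac12),\quad V=(\tfrac1{4n},\tfrac14).$$
The admissible region is the triangle $OA''C$. On $A'A''C$, interpolate Theorem 1 with unitarity.

On $OA'C$ we argue box by box, at the cost of a factor $\log^dt$. Section 4, Proposition 7 and Plancherel give bounds at $O,A,A',V,C$. Up to $t^\varepsilon$, the exponents at the vertices of each triangle below agree with a single affine function in the definition of $\gamma$:

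* the zero function on $A'VC$;
* the function $(1-4\beta)/6$ on $AA'V$;
* the last function on $OAV$ and $OVC$.

The one exception is $d=2$, $Y<Y_0$. There (8) and Lemma 4(c) give $\|F_B\|_\infty\lesssim t^{1/6}$. We then use $0$ on $A'VC$, $(1-4\beta)/6$ on $OA'V$, and $(2-9\beta+5\alpha)/12$ on $OVC$.

The Riesz–Thorin theorem completes the proof. ∎

## 6. Lower bounds

**Lemma 8.** Let $2\le q<\infty$, and let $u(x)=\int e^{i(x\cdot\xi-\lambda\Omega(\xi))}a(\xi)\,d\xi$ with $\Omega$ real and $a\in C_c^\infty$. Suppose that $a=1$ on disjoint balls with centres $\xi^k$ and radii $\epsilon_k\gtrsim\lambda^{-1/3}$, and that the third derivatives of $\Omega$ are $O(1)$ on them. Let $\mu_{k,1},\dots,\mu_{k,d}$ be the eigenvalues of $\nabla^2\Omega(\xi^k)$. Then
$$\|u\|_{L^q}^q\gtrsim\lambda^{-dr}\sum_k\epsilon_k^d\prod_{i=1}^d(\epsilon_k+|\mu_{k,i}|)^{-r}.$$

*Proof.* Obtain $u_k$ from $u$ by applying a standard bump multiplier supported in the $k$-th ball. These multipliers have bounded overlap and uniformly integrable kernels. Interpolation between $q=2$ and $q=\infty$ gives
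$$\sum_k\|u_k\|_q^q\lesssim\|u\|_q^q.\tag{22}$$
In an orthonormal eigenbasis of $\nabla^2\Omega(\xi^k)$, Plancherel's theorem and Taylor's formula give
$$\big\|(x_i-\lambda\partial_i\Omega(\xi^k))u_k\big\|_2\lesssim L_i\|u_k\|_2,\qquad L_i=\lambda\epsilon_k(\epsilon_k+|\mu_{k,i}|).$$
Here we used $\epsilon_k^{-1}\lesssim\lambda\epsilon_k^2$. By Chebyshev's inequality, half of $\|u_k\|_2^2\asymp\epsilon_k^d$ lies in a box of volume $O(\prod L_i)$. Hölder's inequality gives $\|u_k\|_q^q\gtrsim\epsilon_k^{d(r+1)}\prod L_i^{-r}$. ∎

By sampling, the lemma with $\Omega=\omega$ and $\lambda=t$ bounds $\|U(t)f\|_q$ from below when $\hat f=a$ has small support. A fixed $a$ gives a lower bound for $\|K_t\|_q$. If $a$ is a bump adapted to a rectangle $R$, then $\|f\|_p\asymp|R|^{1/p'}$.

Take $\alpha=1/p'$ and $\beta=1/q$, and first assume that $2\le q<\infty$.

**(i) Folds.** Choose $\xi^\flat=(\theta_0,0,\dots,0)$ with $g(\theta_0)=m^2+2$. Near $\xi^\flat$, the set $\Sigma=\{G=0\}$ is a smooth hypersurface. By (2), the Hessian is singular on it.

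For each small dyadic $\epsilon\ge t^{-1/3}$, take $\asymp\epsilon^{1-d}$ balls of radius $\asymp\epsilon$ at distance $\asymp\epsilon$ from $\Sigma$, all of them disjoint. At each centre one eigenvalue is $O(\epsilon)$. Hence
$$\|K_t\|_q^q\gtrsim t^{-dr}\sum_\epsilon\epsilon^{1-r}.$$
This gives the lower bound in Theorem 1 for $2\le q<q_d$. Testing on $\delta_0$, it also gives the first two terms of $\gamma$.

**(ii) The most degenerate point, $d\ge3$.** At $\xi^*=(\frac\pi2,\dots,\frac\pi2)$ the Hessian has rank one. Put $\epsilon=t^{-1/3}$. A single bump of radius $\asymp\epsilon$ at $\xi^*$ gives
$$\|U(t)f\|_q^q\gtrsim t^{-dr}\epsilon^{d-(d-1)r},\qquad\|f\|_p\asymp\epsilon^{d\alpha}.$$
This gives the last term of $\gamma$. With $p=1$ it gives the lower bound in Theorem 1 for $q>q_d$.

For $q=q_d$, fix $w^0$ with nonzero coordinates and $\sum1/w_j^0=0$. Near $w^0$,
$$\delta\,G(\xi^*-\delta w)=-\sum_j1/w_j+O_{C^1}(\delta).$$
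So for small $\delta$, the set $\Sigma$ contains a uniformly Lipschitz graph over a ball of radius $\asymp\delta$, at distance $\asymp\delta$ from $\xi^*$. On this graph $d-1$ eigenvalues are $O(\delta)$, and one of them is zero.

For each small dyadic $\delta\ge C\epsilon$, centre $\asymp(\delta/\epsilon)^{d-1}$ disjoint $\epsilon$-balls on the graph. Then
$$\|K_t\|_q^q\gtrsim t^{-dr}\epsilon^{1-r}\sum_\delta\delta^{d-1-(d-2)r}.$$
At $q=q_d$ the exponent of $\delta$ vanishes, and the sum is $\asymp\log t$.

**(iii) The cusp, $d=2$.** Put $\xi_{1,2}=\frac\pi2-\delta^2w_1\mp\delta w_2$. Up to an affine function, $t\omega=\lambda\Omega_\delta(w)$, where $\lambda=t\delta^4$ and
$$\Omega_\delta=M^{-1/2}w_1w_2^2-2M^{-3/2}w_1^2+O_{C^\infty}(\delta^2).$$
The Hessian determinant of $\Omega_0$ vanishes simply on the parabola $2w_1+Mw_2^2=0$.

Let $\hat f_\delta$ be a fixed bump in $w$ near a point of this parabola with $w_2\ne0$. For small $\delta\ge Ct^{-1/4}$, apply Lemma 8 to $\asymp\lambda^{1/3}$ balls of radius $\lambda^{-1/3}$ centred on $\{\det\nabla^2\Omega_\delta=0\}$. Scaling back gives
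$$\|U(t)f_\delta\|_q^q\gtrsim\delta^{3(q-1)}\lambda^{-2r+\frac{r-1}3}=t^{-2r+\frac{q-4}6}\delta^{\frac{7-q}3},\qquad\|f_\delta\|_p\asymp\delta^{3\alpha}.$$
The choice $\delta=Ct^{-1/4}$ gives the last term of $\gamma$, and the lower bound in Theorem 1 for $q>7$. As in (22), $\sum_\delta\|U(t)f_\delta\|_q^q\lesssim\|K_t\|_q^q$ when $\delta$ runs over dyadic values. This gives the logarithm at $q=7$.

**(iv) The flat fold, $d=2$.** Since $g(\theta)=2+O(\theta^4)$, the curve $\Sigma$ is $\xi_1=\theta_0+O(\xi_2^4)$ near $\xi^\flat$. With $\epsilon=t^{-1/3}$, a rectangle of size $C\epsilon\times\epsilon^{1/4}$ contains $\asymp\epsilon^{-3/4}$ disjoint $\epsilon$-balls centred on $\Sigma$. A bump equal to $1$ on this rectangle gives
$$\|U(t)f\|_q^q\gtrsim t^{-2r}\epsilon^{5/4-r},\qquad\|f\|_p\asymp\epsilon^{5\alpha/4}.$$
This gives the term $(2-9\beta+5\alpha)/12$.

**(v) The remaining exponents.** For $q<2$ we have $\gamma=0$. The lower bound follows from Hölder's inequality, $\|K_t\|_2=1$ and the upper bound for $\|K_t\|_3$. For $\beta=0$, use $\|K_t\|_\infty\ge\|K_t\|_9^9/\|K_t\|_8^8$ and Theorem 1.

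This completes the proofs of Theorems 1 and 2. ∎

## 7. Proof of Theorem 3

Let $d=4$. For $k\ge-1$, let $L_k$ be the multiplier $\varphi\big(2^k(\sum c_j^2)^{1/2}\big)$. Put $\tilde L_k=L_{k-1}+L_k+L_{k+1}$, with $L_{-2}=0$. Then $\sum L_k=1$ and $\tilde L_kL_k=L_k$.

This is a Littlewood–Paley decomposition around the sixteen points $(\pm\frac\pi2,\dots,\pm\frac\pi2)$. The kernels are uniformly summable. By Mikhlin's theorem and transference,
$$\|f\|_q\asymp\Big\|\Big(\sum_k|L_kf|^2\Big)^{1/2}\Big\|_q\qquad(1<q<\infty).$$
Minkowski's inequality then gives, for $2\le q<\infty$,
$$\|f\|_q^2\lesssim\sum_k\|L_kf\|_q^2,\qquad\sum_k\|L_kf\|_{q'}^2\lesssim\|f\|_{q'}^2.\tag{23}$$

A box meeting the support of $\tilde L_k$ has $Y_4\asymp\min(2^k,Y_*)$. By (7), the sum of $\|F_B\|_\infty$ over these boxes is
$$\lesssim t^{1/2}\sum_{Y\ge Y_4}(Y_4/Y)^{1/2}\lesssim t^{1/2}.$$
Therefore, uniformly in $k$,
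$$\|U(t)\tilde L_k^2\|_{1\to\infty}\lesssim(1+|t|)^{-3/2}.$$
Interpolation with the $\ell^2$ bound, followed by (23), gives (1) without a logarithm.

The Keel–Tao theorem [KT, Theorem 1.2] applies to $U(t)\tilde L_k$, uniformly in $k$. It gives the homogeneous and retarded Strichartz estimates for all pairs with $p\ge2$ and $\frac1p=\frac32(\frac12-\frac1q)$, including $(p,q)=(2,6)$.

These pairs have $q\le6$, so (23) and Minkowski's inequality in time allow us to sum over $k$. The remaining pairs follow from the nesting of the $\ell^q$ spaces. Duhamel's formula and the boundedness of $(m^2-\Delta)^{-1/2}$ on every $\ell^q$ finish the proof. ∎
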